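\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Tug-of-war and the obstacle problem: a short proof]
{A short proof that optimally stopped tug-of-war games\\
approximate the obstacle problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and Manfredi showed that the solutions of the dynamic programming
principle for optimally stopped tug-of-war with noise converge uniformly to the
unique viscosity solution of the obstacle problem for the $p$-Laplacian,
$2\le p<\infty$. We give a short, self-contained proof, uniqueness included, for
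Lipschitz domains and continuous data. Its tools are Taylor's formula, one
radial barrier, sup-convolution and the Poisson integral on a ball. It needs no
probability, no equicontinuity estimate, no weak solutions, and neither
Aleksandrov's theorem nor the theorem on sums.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk whose steps are uniformly distributed in a ball of radius
$\epsilon$, and a player who may stop it at any time and collect the value of a
function $\Psi$ at the current position. The best expected reward satisfies:
$$u_\epsilon(x)=\max\Big\{\Psi(x),\fint_{B_\epsilon(x)}u_\epsilon\Big\},$$
which is a discrete form of the obstacle problem $\min\{-\Delta u,u-\Psi\}=0$.
Lewicka and Manfredi \cite{LM} proved that replacing the walk by a tug-of-war
game with noise leads, as $\epsilon\to0$, to the obstacle problem for the operator:
$$\Delta_pu=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big),\qquad 2\le p<\infty.$$
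This note gives an elementary proof of their convergence theorem.

Throughout, $\Omega\subset\R^N$ is open and bounded, with Lipschitz boundary. We
fix $p\in[2,\infty)$ and $\epsilon_0>0$, and put:
$$X=\{x\in\R^N;~\operatorname{dist}(x,\Omega)<\epsilon_0\},\qquad\Gamma=X\setminus\Omega.$$
The data $F:\Gamma\to\R$ and $\Psi:X\to\R$ are bounded and continuous, with
$\Psi\le F$ on $\Gamma$. This includes the Lipschitz data of \cite{LM}.

\smallskip

\textbf{The obstacle problem:} We seek a viscosity solution (see Definition
\ref{visc}) of:
\begin{equation}\label{obstacle}
\min\{-\Delta_pu,\,u-\Psi\}=0\quad\mbox{in }\Omega,\qquad u=F\quad\mbox{on }\partial\Omega.
\end{equation}

\textbf{The dynamic programming principle:} Let $\alpha=\frac{p-2}{N+p}$ and
$\beta=\frac{N+2}{N+p}=1-\alpha$. For a bounded Borel function $w$, define by
means of open balls:
$$S_\epsilon w(x)=\frac\alpha2\sup_{B_\epsilon(x)}w+\frac\alpha2\inf_{B_\epsilon(x)}w
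+\beta\fint_{B_\epsilon(x)}w.$$
The operator $S_\epsilon$ is monotone and odd, and it commutes with adding
constants. For $0<\epsilon\le\epsilon_0$, the discrete problem reads:
\begin{equation}\label{dpp}
u_\epsilon=\max\{\Psi,S_\epsilon u_\epsilon\}\quad\mbox{in }\Omega,\qquad
u_\epsilon=F\quad\mbox{on }\Gamma.
\end{equation}
Its solution is the value of the optimally stopped game \cite[Theorem 1.3]{LM}.
We neither use nor reprove that interpretation.

\smallskip

The first statement is preliminary. It is \cite[Theorem 1.1]{LM} in our setting,
and we prove it only to keep the paper self-contained.

\begin{theorem}\label{exists}
Problem \eqref{dpp} has exactly one bounded Borel solution $u_\epsilon:X\to\R$,
and $\Psi\le u_\epsilon\le\max\{\sup F,\sup\Psi\}$.
\end{theorem}

The main theorem is \cite[Theorem 1.2]{LM}, here for continuous data.

\begin{theorem}\label{main}
Problem \eqref{obstacle} has exactly one viscosity solution
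$u\in\mathcal{C}(\bar\Omega)$, and $u_\epsilon\to u$ uniformly in $\bar\Omega$
as $\epsilon\to0$.
\end{theorem}

The proof in \cite{LM}, modelled on \cite{MPR}, establishes asymptotic
equicontinuity of $\{u_\epsilon\}$ through the game representation, martingales
and an exit time estimate. The double obstacle version \cite{CLM} builds on that
estimate. The closest analytic argument is due to del Teso, Manfredi and
Parviainen \cite{DMP}, for the problem without obstacle. They apply the method
of half-relaxed limits \cite{BP,BS} in $\mathcal{C}^2$ domains, and reach
Lipschitz domains in a second stage, using barriers on ring domains and a
discrete comparison principle. A recent abstract treatment of the method is
\cite{DRR}. For uniqueness or comparison, \cite{LM,CLM,DMP} all rely on
\cite{JLM}, which combines the theory of weak solutions with the theorem on sums
\cite{CIL}. The shorter route to that result in \cite{JJ} still uses weak
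solutions and Aleksandrov's theorem.

We also use half-relaxed limits (Section \ref{sec:limit}), and simplify the two
steps that carry the difficulty.

\begin{itemize}
\item[i)] \textbf{Boundary values} (Section \ref{sec:boundary}). Near
$y\in\partial\Omega$, the upper limit $\overline u$ is a subsolution wherever it
exceeds a level $c>F(y)$, even at points of $\partial\Omega$. A radial barrier
bounds $\overline u(y)-c$ by a fixed fraction of
$\max_{\bar B_r(y)}\overline u-c$. Upper semicontinuity then forces
$\overline u(y)\le c$. There is no iteration over scales and no preliminary case
of smooth domains.
\smallskip
\item[ii)] \textbf{Comparison} (Section \ref{sec:comparison}). At a maximum
point of a sum of two semiconvex functions, their gradients are continuous and
opposite. If they are nonzero, we freeze the coefficients of the equation there.
Both functions become strictly subharmonic in the same affine coordinates, which
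the mean value property forbids. The case of zero gradients is settled by
translations and the barrier from i).
\end{itemize}

Much of the argument is borrowed. Section \ref{sec:discrete} condenses the proofs
in \cite{LPS,LM}. Lemma \ref{stable} is the stability argument of \cite{BS} with
the Taylor expansion of \cite{MPR0}. Lemma \ref{barrier} is a standard estimate
by a barrier of Hopf's type; general conditions under which relaxed boundary
values are attained are given in \cite{G}. The outline of Section
\ref{sec:comparison} (change of unknown, sup-convolution, translations, strong
maximum principle) is that of Barles and Busca \cite{BB}. What we add is the
shortcut in i), and the freezing argument in ii), which replaces Jensen's lemma
and Aleksandrov's theorem in that outline. For $p=\infty$, Armstrong and Smart
\cite{AS} removed these tools by a different method.

\section{The discrete problem: a proof of Theorem \ref{exists}}\label{sec:discrete}

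For bounded Borel $v,w:X\to\R$ and $x\in\Omega$ we have:
\begin{equation}\label{contract}
S_\epsilon v(x)-S_\epsilon w(x)\le\alpha\sup_X(v-w)+\beta\fint_{B_\epsilon(x)}(v-w).
\end{equation}
Also, $S_\epsilon v$ is Borel, since each of its three terms is semicontinuous.

\smallskip

{\bf 1.} Let $Tv=\max\{\Psi,S_\epsilon v\}$ in $\Omega$ and $Tv=F$ on $\Gamma$.
Start from $v_0=\Psi$ in $\Omega$, $v_0=F$ on $\Gamma$. The iterates
$v_{n+1}=Tv_n$ increase to a Borel function $v$ obeying the asserted bounds, and
$v\le Tv$ by monotonicity. With $d_n=\sup_X(v-v_n)$, \eqref{contract} gives:
$$0\le v-v_{n+1}\le Tv-v_{n+1}\le\alpha d_n+\frac{\beta}{|B_\epsilon|}\int_X(v-v_n).$$
The integral tends to $0$, so $d_{n+1}\le\alpha d_n+o(1)$. As $\alpha<1$, we get
$d_n\to0$, and the same display yields $Tv=v$.

\smallskip

{\bf 2.} Suppose that $v,w$ are solutions with $\mu=\sup_X(v-w)>0$. The function
$a(x)=\fint_{B_\epsilon(x)}(v-w)\le\mu$ is continuous on $\bar\Omega$. A point
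where $v>w$ lies in $\Omega\cap\{v>\Psi\}$, so $v-w\le\alpha\mu+\beta a$ there,
by \eqref{contract}. Hence the compact set $Z=\{a=\mu\}$ is nonempty and
contains $\{v-w=\mu\}$. If $x\in Z$, then $v-w=\mu$ almost everywhere in
$B_\epsilon(x)$, and thus $B_\epsilon(x)\subset Z$. So $Z$ is also open in
$\R^N$, which is impossible. \qed

\section{Passing to the limit: a proof of Theorem \ref{main}}\label{sec:limit}

For $\xi\ne0$, and at points where $\nabla\phi\ne0$, write:
$$A_\xi=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad
\LL\phi=\tr\big(A_{\nabla\phi}\nabla^2\phi\big)=|\nabla\phi|^{2-p}\Delta_p\phi.$$
We say that $\phi$ \emph{touches} $w$ at $x$ if $\phi$ is $\mathcal{C}^2$ near
$x$ and $w-\phi$ has a local maximum at $x$. We call $w$ a \emph{subsolution at}
$x$ if $\LL\phi(x)\ge0$ for every such $\phi$ with $\nabla\phi(x)\ne0$.

\begin{definition}\label{visc}
A function $u\in\mathcal{C}(\bar\Omega)$ is a viscosity solution of
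\eqref{obstacle} if $u=F$ on $\partial\Omega$, $u\ge\Psi$ in $\Omega$, $-u$ is a
subsolution at every point of $\Omega$, and $u$ is a subsolution at every point
of $\Omega\cap\{u>\Psi\}$.
\end{definition}

In \cite{LM} the contact is required to be strict and global. This gives the
same notion: add $|\cdot-x|^4$ and a constant to $\phi$, then join the result to
a large constant by a cut-off function.

The following comparison principle is proved in Section \ref{sec:comparison}.

\begin{lemma}\label{comparison}
Let $u$ and $-v$ be bounded and upper semicontinuous on $\bar\Omega$, with
$v\ge\Psi$. Assume that $u$ is a subsolution at every point of
$\Omega\cap\{u>\Psi\}$, and that $-v$ is a subsolution at every point of
$\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\bar\Omega$.
\end{lemma}

The \emph{upper limit} of a uniformly bounded family $w_\epsilon:X\to\R$ is the
bounded, upper semicontinuous function:
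$$w(x)=\lim_{r\to0}\,\sup\{w_\epsilon(z);~\epsilon<r,~z\in B_r(x)\},\qquad x\in X.$$

\begin{lemma}\label{stable}
Let $w$ be the upper limit of uniformly bounded Borel functions $w_\epsilon$.
Let $V\Subset X$ be open and $c\in\R$. Assume that for all small $\epsilon$:
\begin{equation}\label{level}
w_\epsilon\le\max\{c,S_\epsilon w_\epsilon\}\quad\mbox{in }V.
\end{equation}
Then $w$ is a subsolution at every point of $V\cap\{w>c\}$.
\end{lemma}

\begin{proof}
Let $\phi$ touch $w$ at such a point $x$, with $\nabla\phi(x)\ne0$. After adding
$|\cdot-x|^4$ to $\phi$, we may assume that $x$ is the only maximum point of
$w-\phi$ in a closed ball $B\subset V$ centered at $x$, on which
$\nabla\phi\ne0$. Take a sequence $\epsilon\to0$ and points $z_\epsilon\to x$
with $w_\epsilon(z_\epsilon)\to w(x)$. Along this sequence, choose
$x_\epsilon\in B$ so that:
\begin{equation}\label{almost}
w_\epsilon-\phi\le(w_\epsilon-\phi)(x_\epsilon)+\epsilon^3\quad\mbox{in }B.
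\end{equation}
Evaluating at $z_\epsilon$ gives
$\liminf(w_\epsilon-\phi)(x_\epsilon)\ge(w-\phi)(x)$. Every cluster point of
$x_\epsilon$ therefore maximizes $w-\phi$ in $B$. So $x_\epsilon\to x$, and
eventually $w_\epsilon(x_\epsilon)>c$. Now \eqref{level} and \eqref{almost} imply:
$$0\le S_\epsilon w_\epsilon(x_\epsilon)-w_\epsilon(x_\epsilon)
\le S_\epsilon\phi(x_\epsilon)-\phi(x_\epsilon)+\epsilon^3.$$

Let $x_\epsilon+\epsilon e_\epsilon$ maximize $\phi$ on
$\bar B_\epsilon(x_\epsilon)$. At that point $e_\epsilon=\nabla\phi/|\nabla\phi|$,
so $e_\epsilon\to e=\nabla\phi(x)/|\nabla\phi(x)|$. We bound the infimum in
$S_\epsilon\phi(x_\epsilon)$ from above by $\phi(x_\epsilon-\epsilon e_\epsilon)$
and apply Taylor's formula. The first order terms cancel, leaving:
\begin{equation*}
\begin{split}
-\epsilon\le\frac{S_\epsilon\phi(x_\epsilon)-\phi(x_\epsilon)}{\epsilon^2}
&\le\frac\alpha2\langle\nabla^2\phi(x)e,e\rangle+\frac{\beta}{2(N+2)}\Delta\phi(x)+o(1)\\
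&=\frac{\LL\phi(x)}{2(N+p)}+o(1).
\end{split}
\end{equation*}
Hence $\LL\phi(x)\ge0$.
\end{proof}

Let $\overline u$ and $-\underline u$ be the upper limits of $u_\epsilon$ and
$-u_\epsilon$. By Theorem \ref{exists} they are well defined, and
$\Psi\le\underline u\le\overline u$. The next lemma is proved in Section
\ref{sec:boundary}.

\begin{lemma}\label{boundary}
We have $\overline u=\underline u=F$ on $\partial\Omega$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.}
If $x\in\Omega$ and $\overline u(x)>c>\Psi(x)$, then $u_\epsilon$ satisfies
\eqref{level} in the neighborhood $\Omega\cap\{\Psi<c\}$ of $x$. So
$\overline u$ is a subsolution at $x$. Since
$-u_\epsilon\le S_\epsilon(-u_\epsilon)$ in $\Omega$, Lemma \ref{stable} also
shows that $-\underline u$ is a subsolution at every point of $\Omega$.

Lemmas \ref{boundary} and \ref{comparison} now give $\overline u\le\underline u$
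in $\bar\Omega$. Thus $u=\overline u=\underline u$ is continuous on $\bar\Omega$
and is a viscosity solution of \eqref{obstacle}. By Lemma \ref{comparison} there
is no other. Finally, if $\epsilon_k\to0$ and $x_k\to x$ in $\bar\Omega$, then
both $u_{\epsilon_k}(x_k)$ and $u(x_k)$ tend to $u(x)$. As $\bar\Omega$ is
compact, the convergence is uniform. \qed

\section{A radial barrier: a proof of Lemma \ref{boundary}}\label{sec:boundary}

\begin{lemma}\label{barrier}
For each $\kappa\in(0,1)$ there is $\theta\in(0,1)$ with the following property.
Let $w:\bar B_{3r}(y)\to\R$ be upper semicontinuous, let $c<w(y)$, and let $w$
be a subsolution at every point of $B_{3r}(y)\cap\{w>c\}$. If $w\le c$ on some
ball $\bar B_{\kappa r}(z)\subset B_r(y)$, then:
\begin{equation}\label{decay}
w(y)-c\le\theta\Big(\max_{\bar B_{3r}(y)}w-c\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$, $r=1$ and $c=0$, so that $\kappa<|y|<1$. Let $m>0$ be
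the maximum in \eqref{decay}. On the annulus $\{\kappa\le|x|\le2\}\subset B_3(y)$ put:
$$\phi(x)=m\,\frac{\kappa^{-N}-|x|^{-N}}{\kappa^{-N}-2^{-N}}.$$
Then $\phi\ge0$, $\nabla\phi\ne0$ and $\LL\phi<0$, because:
$$\LL\big(-|x|^{-N}\big)=N\big(N-1-(p-1)(N+1)\big)|x|^{-N-2}<0.$$
We have $w\le\phi$ on both boundary spheres. A positive maximum of $w-\phi$
would thus occur at an interior point with $w>0$, and give $\LL\phi\ge0$ there.
Hence $w(y)\le\phi(y)\le\theta m$, with
$\theta=(\kappa^{-N}-1)/(\kappa^{-N}-2^{-N})$.
\end{proof}

The strong maximum principle follows at once.

\begin{corollary}\label{strong}
Let $w$ be continuous and a subsolution at all points near $y$. If $w$ has a
local maximum at $y$, then it is constant near $y$.
\end{corollary}

\begin{proof}
Take a small $r$ with $w\le w(y)$ on $\bar B_{3r}(y)$. If $w(z)<c<w(y)$ for some
$z\in B_r(y)$, then $w\le c$ on a small ball around $z$, and \eqref{decay}
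contradicts $\theta<1$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{boundary}.}
Fix $y\in\partial\Omega$. A Lipschitz domain has an exterior cone at $y$, so
there is $\kappa\in(0,1)$ such that $B_r(y)\setminus\bar\Omega$ contains a
closed ball of radius $\kappa r$ for all small $r$. This is our only use of the
regularity of $\partial\Omega$.

Let $(w_\epsilon,w,f)$ be either $(u_\epsilon,\overline u,F)$ or
$(-u_\epsilon,-\underline u,-F)$. It suffices to show that $w(y)\le f(y)$.
Suppose instead that $w(y)>c>f(y)$. Choose a ball $V\Subset X$ centered at $y$
such that $f<c$ on $V\cap\Gamma$. In the first case we also arrange that
$\Psi<c$ on $V$, which is possible since $\Psi(y)\le F(y)$.

By \eqref{dpp}, inequality \eqref{level} holds in $V\cap\Omega$. It also holds
in $V\cap\Gamma$, where $w_\epsilon=f<c$. So $w$ is a subsolution at every point
of $V\cap\{w>c\}$, by Lemma \ref{stable}. Moreover $w\le c$ on the open set
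$V\setminus\bar\Omega$. Therefore \eqref{decay} holds for all small $r$, with
the same $\theta$. By upper semicontinuity, the maximum in \eqref{decay} tends
to $w(y)$ as $r\to0$. We obtain $0<w(y)-c\le\theta(w(y)-c)$, a contradiction. \qed

\section{Freezing the coefficients: a proof of Lemma \ref{comparison}}\label{sec:comparison}

Suppose that $\sup(u-v)>\eta>0$, and write $w_1=u$, $w_2=-v$.

\smallskip

{\bf 1.} We first replace $w_1,w_2$ by semiconvex functions that satisfy a
stronger inequality. For small $\delta>0$ let
$g(t)=-\frac1\delta\log(1-\delta t)$. This function is increasing, and
$t\le g(t)\le t+O(\delta)$ on the bounded ranges of $w_1,w_2$. Define:
\begin{equation}\label{supconv}
U_i(x)=\max_{y\in\bar\Omega}\Big\{g(w_i(y))-\frac{|x-y|^2}{2\delta}\Big\},
\qquad x\in\R^N,\quad i=1,2.
\end{equation}
Each $U_i$ is continuous, tends to $-\infty$ at infinity, and satisfies
$U_i\ge w_i$ on $\bar\Omega$. In particular, $D=\{U_1+U_2>\eta\}$ is open and
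nonempty. Call $\xi$ a \emph{slope} of $U_i$ at $x$ if:
\begin{equation}\label{slope}
U_i(x+h)\ge U_i(x)+\langle\xi,h\rangle-\frac{|h|^2}{2\delta}\qquad\mbox{for all }h\in\R^N.
\end{equation}
A slope always exists: take $\xi=(y-x)/\delta$, with $y$ a maximizer in
\eqref{supconv}.

Let $x\in D$, and let $y_1,y_2$ be maximizers for $U_1(x),U_2(x)$. For small
$\delta$, the inequality $U_1(x)+U_2(x)>\eta$ gives, uniformly in $x$:
$$u(y_1)-v(y_2)\ge\eta/2,\qquad|y_1-y_2|=O(\sqrt\delta).$$
The first condition defines a compact subset of $\bar\Omega\times\bar\Omega$
that contains no pair $(y,y)$ with $y\in\partial\Omega$. We can therefore fix
$\delta$ so small that always $y_1,y_2\in\Omega$ and, by uniform continuity of
$\Psi$ on $\bar\Omega$, also $u(y_1)\ge\Psi(y_2)+\eta/2>\Psi(y_1)$. Then $w_i$
is a subsolution at $y_i$, for $i=1,2$. The obstacle plays no further role.

We claim that if $\phi$ touches $U_i$ at $x\in D$ and $\nabla\phi(x)\ne0$, then:
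\begin{equation}\label{strict}
\LL\phi(x)\ge\delta|\nabla\phi(x)|^2.
\end{equation}
Indeed, add a constant to $\phi$ so that $\phi(x)=g(w_i(y_i))$. For small $h$:
$$g(w_i(y_i+h))-g(w_i(y_i))\le U_i(x+h)-U_i(x)\le\phi(x+h)-\phi(x).$$
So the function $\psi(y_i+h)=g^{-1}(\phi(x+h))=(1-e^{-\delta\phi(x+h)})/\delta$
touches $w_i$ at $y_i$, with nonzero gradient. This gives \eqref{strict}, since:
$$0\le\LL\psi(y_i)=e^{-\delta\phi(x)}\big(\LL\phi(x)-(p-1)\delta|\nabla\phi(x)|^2\big).$$

\smallskip

{\bf 2.} \emph{Let $x_1,x_2\in D$, and let $h\mapsto U_1(x_1+h)+U_2(x_2+h)$ be
maximal at $h=0$. We show that $0$ is a slope of $U_1$ at $x_1$.}

Let $\xi_i$ be any slope of $U_i$ at $x_i$. Adding the two inequalities
\eqref{slope} gives $\xi_1+\xi_2=0$, so both slopes are unique. By \eqref{slope}
and the continuity of $U_i$, slopes are locally bounded and limits of slopes are
slopes. Hence all slopes of $U_i$ at $x$ tend to $\xi_i$ as $x\to x_i$.

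Suppose that $\xi_1\ne0$, and put $A=A_{\xi_1}=A_{\xi_2}$. Let $\phi$ touch
$U_i$ at a point $x$ close to $x_i$, and let $q\neq0$ be a slope there. By
\eqref{slope}:
$$\nabla\phi(x)=q,\qquad Y:=\nabla^2\phi(x)+\tfrac1\delta I\ge0.$$
The operator norm $\sigma=\|A-A_q\|$ is small and $A_q\ge I$, so
$A\ge(1-\sigma)A_q$ and $\tr(AY)\ge(1-\sigma)\tr(A_qY)$. Both $A$ and $A_q$ have
trace $N+p-2$. Using \eqref{strict}, we arrive at:
$$\tr\big(A\nabla^2\phi(x)\big)\ge(1-\sigma)\delta|q|^2-\frac{\sigma(N+p-2)}{\delta}.$$
The right hand side depends only on $q$, and it tends to $\delta|\xi_i|^2>0$ as
$x\to x_i$.

Now set $W_i(z)=U_i(x_i+A^{1/2}z)$. This change of variables turns
$\tr(A\nabla^2\,\cdot)$ into the Laplacian. So there is a ball $B$ centered at
$0$ such that no harmonic function touches $W_1$ or $W_2$ at a point of $B$. Let
$H_i$ be the Poisson integral of $W_i|_{\partial B}$. The continuous function
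$W_i-H_i$ vanishes on $\partial B$ and has no local maximum in $B$, so it is
negative in $B$. Thus:
$$W_1(0)+W_2(0)<H_1(0)+H_2(0)=\fint_{\partial B}(W_1+W_2).$$
This contradicts the maximality of $W_1+W_2$ at $0$. Hence $\xi_1=0$.

\smallskip

{\bf 3.} We conclude with the translation argument of \cite{BB}. Let:
$$M(h)=\max_{x\in\R^N}\big(U_1(x+h)+U_2(x)\big),$$
and let $x_h$ be a maximizer. The set $K$ of all maximizers for $h=0$ is a
nonempty compact subset of $D$. As $h\to0$, the points $x_h$ stay bounded and
accumulate only in $K$. So $x_h$ and $x_h+h$ lie in $D$ for all $h$ in some ball
$B_\rho(0)$. By Step 2, $U_1$ has slope $0$ at $x_h+h$. For
$h,h'\in B_\rho(0)$ it follows that:
$$M(h')\ge U_1(x_h+h')+U_2(x_h)\ge M(h)-\frac{|h'-h|^2}{2\delta}.$$
Exchanging $h$ and $h'$, we see that $M$ has zero derivative in $B_\rho(0)$, and
so it is constant there. Consequently, for $x\in K$ and $|h|<\rho$:
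$$U_1(x+h)+U_2(x)\le M(h)=M(0),\qquad U_1(x)+U_2(x+h)\le M(-h)=M(0).$$
Since $M(0)=U_1(x)+U_2(x)$, both $U_1$ and $U_2$ have a local maximum at $x$.
They are subsolutions at all points of $D$ by \eqref{strict}, so Corollary
\ref{strong} shows that they are constant near $x$. The nonempty compact set $K$
is therefore open in $\R^N$. This contradiction proves Lemma \ref{comparison},
and completes the proof of Theorem \ref{main}. \qed

\end{document}
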